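# Faster algorithms for twisted $L$-functions on $\mathrm{GL}_2$ and $\mathrm{GL}_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the character twists of a fixed $\mathrm{GL}_2$ $L$-function can be evaluated, to a small power accuracy, in fewer operations than the approximate functional equation has terms. The algorithm is randomized, and it saves a power of the analytic conductor however the modulus factors. For $\mathrm{GL}_3$ and prime moduli we give a deterministic algorithm with a power saving and arbitrary polynomial accuracy. Both rest on a computational form of amplification.

## 1. Introduction

### 1.1. The square-root barrier

The approximate functional equation writes an $L$-value of analytic conductor $C$ as a sum of $C^{1/2+\varepsilon}$ terms. Estimating these terms one by one gives the convexity bound, and adding them one by one gives the standard algorithm. Michel and Venkatesh, having improved the bound for $\mathrm{GL}_1$ and $\mathrm{GL}_2$ in all aspects, asked whether the ideas behind subconvexity can also improve the algorithm [MV, §1.1].

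We show that they can for the twists considered in [MV, Theorem 5.1], over $\mathbb Q$ and with modulus prime to the level. Values of characters and Fourier coefficients are assumed to be available at unit cost, as they are in the count above.

**Theorem 1.1.** *Fix a holomorphic or Maass cuspidal newform $f$ of level $M$, and $A,\varepsilon>0$. Let $\chi$ be a primitive character modulo $q$ with $(q,M)=1$, let $t\in\mathbb R$, and put $Q=q(1+|t|)$. There is a randomized algorithm which, in*
$$O(Q^{1-1/300+\varepsilon})$$
*operations and with probability at least $1-Q^{-A}$, returns $L(1/2+it,f\times\chi)$ with error $O(Q^{-1/600+\varepsilon})$.*

Here $C\asymp Q^2$. In degree three, where $C\asymp q^3$, randomness is not needed.

**Theorem 1.2.** *Fix a Hecke–Maass cusp form $\pi$ for $\mathrm{SL}_3(\mathbb Z)$, a real $t$, and $A,\varepsilon>0$. For $q$ prime, the values $L(1/2+it,\pi\times\chi)$ for all primitive $\chi$ modulo $q$ can be computed deterministically, with error $O(q^{-A})$, in a total of*
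$$O(q^{3/2-1/576+\varepsilon})$$
*operations.*

**Remark 1.3.** Earlier power savings use a large $t$ or a suitable divisor of $q$. Hiary computes $\zeta(1/2+it)$ in time $t^{4/13+\varepsilon}$ [H1] and treats Dirichlet $L$-functions of powerful modulus [H2]. The closest work to ours is that of Vishe. He computes $L(1/2+it,f)$ in time $t^{7/8+\varepsilon}$ [V1], and $L(1/2,f\times\chi)$ in time as small as $q^{5/6+\varepsilon}$ for highly composite $q$ [V2]. Where they apply, these algorithms are both faster and more accurate than Theorem 1.1. Central values of *quadratic* twists can also be reached through Waldspurger's formula; see [RV]. For general characters of prime modulus we know of no earlier power saving, in either degree.

**Remark 1.4.** These results fall short of a full answer to the question of [MV]. They do not cover a varying form, or Dirichlet $L$-functions of prime conductor, and they give no new subconvex bound. The accuracy in Theorem 1.1 is only a small power. Even this cannot be had by truncation: for $q$ prime, the terms $q^{1-\delta}<n<q$ have mean square $\asymp\delta\log q$ as $\chi$ varies. The exponents are not optimized.

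#### 1.1.1. An outline of the proof

Take $t=0$ and $q$ prime. As in [MV, §1.2], the value in Theorem 1.1 is essentially $q^{-1/2}\sum_a\bar\chi(a)\varphi(\Lambda_a)$, where $\varphi$ is a function on the space of lattices and
$$\Lambda_a=\{(c,x):x\equiv ac \bmod q\}.$$
Any short vector of $\Lambda_a$ gives $\bar\chi(a)=\chi(c)\bar\chi(x)$; this freedom to change representatives is what drives Burgess's method [B]. If $c$ has a prime factor $\ell$ of moderate size, we can evaluate the sum over $x$ about $\ell$ times faster than term by term.

So we insert an *amplifier* $r(a)$ of mean one, which counts the vectors with such a $c$ among $K$ short vectors of $\Lambda_a$. The sum weighted by $r$ is fast. The sum weighted by $1-r$ can be estimated by random sampling. Now $1-r$ has variance $K^{-1}$ and costs $K$ to evaluate, so this only breaks even. A product $(1-r_1)(1-r_2)$, however, has variance $K^{-2}$ and costs $2K$. That is the source of the saving.

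On $\mathrm{GL}_3$ there are only $q$ additive twists to compute, against a budget of $q^{3/2}$. We can therefore choose a good $c$ for each $a$ separately.

Amplification is due to Friedlander and Iwaniec [FI]. Our weight is a version of the one in Jutila's circle method [J], with factorable moduli as in Munshi's work [Mu]. Sampling only a remainder is the classical method of control variates.

#### 1.1.2. Structure of the paper

Sections 2 and 3 contain the algorithmic and arithmetic tools and involve no automorphic forms. Sections 4 and 5 treat $\mathrm{GL}_2$ and $\mathrm{GL}_3$, and are independent of each other. The theorems are proved in §6.

## 2. Fast transforms

### 2.1. Notation

The large parameter is $Q$; in everything concerning $\mathrm{GL}_3$ we take $Q=q$. The value of $\varepsilon$ may change from line to line. Implied constants may depend on $\varepsilon$, $A$ and the fixed data. We write $e(x)=e^{2\pi ix}$.

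A quantity is *negligible* if it is $O(Q^{-A})$ for every $A$. To *compute* a quantity means to find it within a prescribed $Q^{-A}$. All numbers have size $Q^{O(1)}$ and are held to $O(\log Q)$ bits, so counting bit operations changes nothing. Cutoff functions are chosen explicitly.

A smooth function is *flat* if its derivatives of order $j$ are $O_j(Q^{(j+1)\varepsilon})$. The Fourier transform of a compactly supported flat function is negligible beyond $Q^{2\varepsilon}$. Hence such a function can be integrated by the trapezoidal rule with $Q^\varepsilon$ nodes per unit length. On a box of size $Q^\varepsilon$ it is, up to a negligible error, a computable trigonometric polynomial with $Q^\varepsilon$ terms.

### 2.2. Periodic kernels

The following uses the interpolation idea of Odlyzko and Schönhage [OS].

**Lemma 2.1.** *Let $X\ge1$. Suppose given a sequence $\alpha(x)$, $|x|\le X$, and a finite set $\mathcal K$ of functions on the same range. After a precomputation of $O(Q^\varepsilon|\mathcal K|X)$ operations, any sum*
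$$\sum_x\alpha(x)k(x)h(x),$$
*with $k\in\mathcal K$ and $h$ a given function of period $n$, can be computed in $O(Q^\varepsilon n)$ operations.*

*Proof.* Expand $h$ in additive characters by the fast Fourier transform (FFT). It remains to evaluate $p(\theta)=\sum\alpha(x)k(x)e(x\theta)$ at $n$ points. Let $R=\lceil 8X\rceil$ and write $\theta=\nu/R+\xi$ with $\nu\in\mathbb Z$ and $|\xi|\le1/R$. Then
$$p(\theta)=\sum_{j\ge0}\frac{(2\pi i\xi X)^j}{j!}\sum_x\alpha(x)k(x)(x/X)^je(x\nu/R).$$
Only $O(\log Q)$ values of $j$ are needed. For each $j$ and $k$, one FFT tabulates the inner sums for all $\nu$. ∎

### 2.3. Gauss sums

**Lemma 2.2.** *The Gauss sum $\tau(\chi)$ of a primitive character can be computed in $O(q^{1/2}Q^\varepsilon)$ operations.*

*Proof.* Poisson summation gives
$$\sum_n\chi(n)e^{-\pi n^2/q}e(n\theta)=\frac{\tau(\chi)}{\sqrt q}\sum_m\bar\chi(m)e^{-\pi(m-q\theta)^2/q}.$$
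By Parseval, the left side is $\gg1$ at some point of a grid of $q^{1/2}Q^\varepsilon$ equally spaced $\theta$. Find such a point by FFT, evaluate the sum on the right there, and divide. ∎

## 3. Amplifiers

### 3.1. A fourth moment

Put $J=\lceil Q^{1/300}\rceil$. For $J^4\le P\le J^{34}$, let $\mathcal P$ be the set of primes in $[P,2P]$ not dividing $q$, so that $|\mathcal P|\gg P/\log P$. With $\varrho=q/\phi(q)$ and $\mathbf c=(c_1,c_2)$, define
$$w_P(n)=\frac{\varrho\,1_{(n,q)=1}}{|\mathcal P|}\sum_{\ell\in\mathcal P,\ \ell\mid n}\ell,\qquad r_P(\mathbf c)=\frac1{J^2}\sum_{1\le j,k\le J}w_P(jc_1+kc_2).$$
Möbius inversion shows the following.

> (∗) $r_P$ is a linear combination of $O(Q^\varepsilon J^2P)$ indicator functions of lattices in $\mathbb Z^2$, with coefficients of total absolute value $O(Q^\varepsilon P)$.

**Lemma 3.1.** *If $X\ge J^4P^4$, then*
$$\sum_{\mathbf c\in[1,X]^2,\ (c_1,c_2,q)=1}(1-r_P(\mathbf c))^4\ll Q^\varepsilon X^2J^{-4}.$$

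*Proof.* A lattice of index $d$ in $\mathbb Z^2$ has $X^2/d+O(X)$ points in $[1,X]^2$, uniformly in $d$, as one sees from a reduced basis. Use (∗), and detect $(c_1,c_2,q)=1$ by Möbius inversion. The sum is then $X^2$ times the corresponding mean over $\mathbf c$ modulo $q\prod_{\ell\in\mathcal P}\ell$, with an acceptable error $O(Q^\varepsilon P^4X)$.

To bound this mean, fix $\mathbf c$ modulo $q$ with $(c_1,c_2,q)=1$. Let $\mathcal A$ be the set of $(j,k)\in[1,J]^2$ with $(jc_1+kc_2,q)=1$. The same lattice count gives $|\mathcal A|=J^2/\varrho+O(Q^\varepsilon J)$. We have $r_P=\sum_\ell Y_\ell$, where
$$Y_\ell=\frac{\varrho\,\ell}{|\mathcal P|J^2}\,\#\{(j,k)\in\mathcal A:\ell\mid jc_1+kc_2\}.$$
The $Y_\ell$ are independent, and $\sum_\ell\mathbb EY_\ell=\varrho|\mathcal A|/J^2=1+O(Q^\varepsilon/J)$.

With probability $\ell^{-2}$ we have $\mathbf c\equiv0\pmod\ell$, and then $Y_\ell\ll Q^\varepsilon$. Otherwise, since $\ell>J^2$, all pairs counted by $Y_\ell$ are multiples of one primitive vector. If its largest entry is $h$, then $Y_\ell\ll Q^\varepsilon/(Jh)$. There are $O(h)$ such vectors, each occurring with probability at most $1/\ell$. Hence, for $p=2,4$,
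$$\sum_\ell\mathbb EY_\ell^p\ll Q^\varepsilon\Big(P^{-1}+\sum_{h\le J}h(Jh)^{-p}\Big)\ll Q^\varepsilon J^{-p}.$$
By independence, the fourth central moment of $r_P$ is
$$\ll\Big(\sum_\ell\mathbb EY_\ell^2\Big)^2+\sum_\ell\mathbb EY_\ell^4\ll Q^\varepsilon J^{-4}.\qquad∎$$

### 3.2. Approximations with a factorable denominator

Here $q$ is prime and $\eta=1/288$. We consider pairs $(L,P)$ of two kinds:

- **(a)** $q^\eta\le L\le q^{0.26}$ and $q^{1/6}\le P\le q^{1/4-\varepsilon}$;
- **(b)** $L=q^\eta$ and $P=q^{1/4+\eta}$.

Put $X=q^{1/4}\sqrt L$ and $Y=q^{3/4}\sqrt L/P$. Let $x$ run over the primes $\equiv1\pmod 4$ in $[X,2X]$, and $\ell$ over the primes $\equiv3\pmod4$ in $[P,2P]$. Call a residue $a$ *good* for $(L,P)$ if
$$x\equiv a\ell m\pmod q\tag{3.1}$$
for some such $x,\ell$ and some $m\in[Y,2Y]$ with $\ell\nmid m$.

**Lemma 3.2.** *All but $O(q^{1+\varepsilon}/L)$ residues are good.*

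*Proof.* Fix a smooth $\rho\ge0$, supported in $[1,2]$ and of integral one. Let $r(a)$ count the solutions of (3.1) with weight $\rho(m/Y)$, allowing $\ell\mid m$ for now. The products $x\ell$ are distinct and form a set $\mathcal U$ of integers of size $U=XP$. Note that $UY=qL$. Up to a negligible error, $r$ has mean
$$\mu=|\mathcal U|Y/q\asymp L/\log^2q.$$
Writing $u=x\ell'$ and $u'=x'\ell$, we have
$$\sum_ar(a)^2=\sum_{u,u'\in\mathcal U}\ \sum_{n\ll L}\ \sum_{um'-u'm=qn}\rho(m/Y)\rho(m'/Y).$$

The terms with $n=0$ contribute $O(q^{1+\varepsilon}L)$, by the divisor bound. For $n\ne0$ put $g=(u,u')$, which must divide $n$. Poisson summation in $m$ turns the innermost sum into
$$\frac gu\sum_hI\Big(n,\frac{hg}u\Big)\,e\Big(-\frac{hq(n/g)\overline{(u'/g)}}{u/g}\Big),$$
where
$$I(n,\xi)=\int\rho\Big(\frac yY\Big)\rho\Big(\frac{qn+u'y}{uY}\Big)e(-\xi y)\,dy.$$

The function $n\mapsto I(n,0)$ is nonnegative, with integral $uY^2/q$ and total variation $O(Y)$. So the terms with $h=0$ contribute at most
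$$\sum_{u,u'}\Big(\frac{Y^2}q+O\Big(\frac{gY}U\Big)\Big)=q\mu^2+O(q^{1+\varepsilon}L).$$

The terms with $h\ne0$ are negligible unless $g|h|\le q^\varepsilon U/Y=q^{\varepsilon-1/2}P^2$. In case (a) none remain. In case (b) this forces $g=1$, since otherwise $g\ge q^{1/4}$. The weight $u^{-1}I(n,h/u)$ is then $Y/U$ times a flat function of $(u/U,u'/U)$, so the variables can be separated. We use the estimate of Duke, Friedlander and Iwaniec [DFI, Theorem 2]: for any integer $b\ne0$,
$$\sum_{u,u'\asymp U,\ (u,u')=1}\alpha_u\beta_{u'}\,e(b\overline{u'}/u)\ll\|\alpha\|_2\|\beta\|_2(|b|+U^2)^{3/8}U^{11/48+\varepsilon}.$$
Here $|b|=|hqn|\ll q^\varepsilon U^2$ and $U^2=q^{1+2\eta}L$. These terms therefore contribute
$$\ll q^\varepsilon LU^{2-1/48}\ll q^{1+\varepsilon}L\cdot q^{3\eta-1/96}=q^{1+\varepsilon}L.$$

Thus $\sum_a(r(a)-\mu)^2\ll q^{1+\varepsilon}L$, and $r(a)\ge\mu/2$ with $O(q^{1+\varepsilon}/L)$ exceptions.

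It remains to show that the part $r^*(a)$ with $\ell\mid m$ is less than $\mu/4$, with a similar number of exceptions. Its mean is $O(\mu/P)$, so Markov's inequality suffices if $L\le Pq^\varepsilon$.

Suppose instead that $L>Pq^\varepsilon$. Consider two solutions $(x,m)$, $(x',m')$ counted by $r^*(a)$ with the same $\ell$. Then $q\ell$ divides $xm'-x'm$, which is $O(qL/P)=o(qP)$, so $xm'=x'm$. If the solutions are distinct, it follows that $x\mid m$ and $\bar a\equiv\ell m/x\ll\sqrt q$. Outside these $O(\sqrt q)$ residues each $\ell$ contributes at most once, and so $r^*(a)\ll P=o(\mu)$. ∎

## 4. Integral representations: computations on $\mathrm{GL}_2$

### 4.1. The horocycle integral

Let $G=\mathrm{SL}_2(\mathbb R)$, $\Gamma=\Gamma_1(M)$, $T=1+|t|$ and $B=Q^\varepsilon$. The form $f$ gives a smooth, rapidly decreasing function $\varphi$ on $\Gamma\backslash G$ with
$$\varphi(g(\alpha,y))=\sum_{n\ne0}\frac{\lambda(|n|)}{|n|^{1/2}}W(ny)e(n\alpha),\qquad g(\alpha,y)=\begin{pmatrix}y^{1/2}&\alpha y^{-1/2}\\0&y^{-1/2}\end{pmatrix}.$$
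Fix a compact interval in $(0,\infty)$ on which $W$ does not vanish, and let $V$ be supported there, with bounded derivatives. For $Q/J\le N\le Q^{1+\varepsilon}$ we study
$$Z=\sum_{n\ge1}\frac{\lambda(n)\chi(n)}{\sqrt n}(n/N)^{-it}V(n/N).\tag{4.1}$$
Put $U=V/W$ and $\kappa(u)=\int_0^\infty U(v)v^{-it}e(-uv)\,dv$. Fourier inversion gives
$$Z=\frac1{\tau(\bar\chi)}\sum_{a\bmod q}\bar\chi(a)\int\kappa(u)\,\varphi\Big(g\Big(\frac aq+\frac uN,\frac1N\Big)\Big)\,du.\tag{4.2}$$

**Lemma 4.1.** *After a change in $\kappa$ that is negligible in $L^1$, there is $\vartheta\in\{0,t\}$ such that*
$$\kappa(u+v)=|u|^{i\vartheta}T^{-1/2}\kappa_0(u/T,v)\qquad(|v|\le2B).$$
*The function $\kappa_0$ is flat, vanishes unless its first argument is $O(Q^\varepsilon)$, and can be computed at any point in $O(Q^\varepsilon)$ operations.*

*Proof.* If $|t|\le B^2$, integration by parts lets us truncate $\kappa$ smoothly to $|u|\le B^3$. We then take $\vartheta=0$.

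Otherwise it lets us truncate to $|u|\asymp T$. With $\tilde U$ the Mellin transform of $U$,
$$\kappa(u)=\frac1{2\pi}\int\tilde U(\tfrac12-iy)\,\Gamma(\tfrac12+i(y-t))\,(2\pi iu)^{-1/2-i(y-t)}\,dy.$$
Here $\tilde U$ decays rapidly, and $|\Gamma(\frac12+iy)|e^{\pi|y|/2}\ll1$. So $T^{1/2}|u|^{-it}\kappa(u)$ is a flat function of $u/T$, and the formula computes it. As $|1+v/u|^{it}$ is flat in $(u/T,v)$, we may take $\vartheta=t$. ∎

### 4.2. Unfolding

**Lemma 4.2.** *There is a flat function $\Phi$ on $G$, supported where $\|g\|\le B$ and $g_{11},g_{21}\ge1$, such that $\varphi(g)-\sum_{\gamma\in\Gamma}\Phi(\gamma g)$ is uniformly negligible. It can be computed at any point in $O(Q^\varepsilon)$ operations.*

*Proof.* Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$$\psi(g)=\theta(g_{11})\theta(g_{21})\big(1-\theta(2\|g\|^2/B^2)\big),\qquad S(g)=\sum_{\gamma\in\Gamma}\psi(\gamma g),$$
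and $\Phi=\varphi\,\psi\,\theta(2S)/S$. Then $\sum_\gamma\Phi(\gamma g)=\varphi(g)\theta(2S(g))$.

By rapid decay, $\varphi(g)$ is negligible unless $\Gamma g$ contains a matrix of norm at most $H=B^{1/4}$. Such a matrix has an entry of size $\gg1/H$ in its first column. Two elementary row operations from $\Gamma$, with multipliers $O(H)$, make both entries of that column at least $2$. The resulting matrix has norm $O(H^3)$. So $S(g)\ge1$, and $\theta(2S(g))=1$.

Finally, for $\|g\|\le B$ both $S$ and the Fourier series of $\varphi$ require only $B^{O(1)}$ terms. ∎

We now write matrices by their columns. If $\gamma=(\mathbf c,\mathbf d)$ and $\mathbf x=a\mathbf c+q\mathbf d$, then
$$\gamma\,g\Big(\frac aq+\frac uN,\frac1N\Big)=\Big(\frac{\mathbf c}{\sqrt N},\ \frac{\sqrt N}q\mathbf x+\frac{u\mathbf c}{\sqrt N}\Big).$$
As $\gamma$ runs over $\Gamma$ and $a$ over $0,\dots,q-1$, the pair $(\mathbf c,\mathbf x)$ runs exactly once over the integer pairs with
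$$(c_1,c_2)=1,\qquad\mathbf c\equiv(1,0)\bmod M,\qquad c_1x_2-c_2x_1=q.\tag{4.3}$$
The residue $a$ is recovered from $\mathbf x\equiv a\mathbf c\pmod q$. Up to a negligible error, (4.2) becomes $Z=\sum z(\mathbf c,\mathbf x)$, summed over (4.3), where
$$z(\mathbf c,\mathbf x)=\frac{\bar\chi(a)}{\tau(\bar\chi)}\int\kappa(u)\,\Phi\Big(\frac{\mathbf c}{\sqrt N},\ \frac{\sqrt N}q\mathbf x+\frac{u\mathbf c}{\sqrt N}\Big)\,du.\tag{4.4}$$

The integrand vanishes unless $|u+Nx_1/(qc_1)|\le B$. For fixed $\mathbf c$, the vector $\mathbf x$ runs over a coset of $\mathbb Z\mathbf c$, so $Nx_1/(qc_1)$ moves in steps of $N/q$. With Lemmas 2.2 and 4.1, this gives:

> (∗∗) $z\ll Q^{-1/2+\varepsilon}$, and once $\tau(\bar\chi)$ is known each value of $z$ costs $O(Q^\varepsilon)$ operations. It vanishes unless $\mathbf c\in[\sqrt N,B\sqrt N]^2$. For each such $\mathbf c$ it vanishes outside an explicit progression of $O(Q^{1+\varepsilon}/N)$ vectors $\mathbf x$.

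We tabulate $w_P$ up to $2JB\sqrt N$ by a sieve. Each value of $r_P$ then costs $O(J^2)$ operations.

### 4.3. The amplified sum

**Proposition 4.3.** *Let $J^4\le P\le J^{34}$, and let $\Lambda\subset\mathbb Z^2$ be a lattice of index $D\le Q^{O(1)}$. The sum*
$$\sum_{(\mathbf c,\mathbf x),\ \mathbf c\in\Lambda}z(\mathbf c,\mathbf x)\,r_P(\mathbf c)$$
*can be computed deterministically in $O(Q^{1+\varepsilon}J^4P^{-1/2})$ operations.*

*Proof.* If $D\ge\sqrt P/J^2$, list the relevant $\mathbf c\in\Lambda$ using a reduced basis and add the terms one by one. By (∗∗), the cost is
$$\ll Q^\varepsilon\Big(\frac ND+\sqrt N\Big)\frac QN\,J^2\ll Q^{1+\varepsilon}J^4P^{-1/2}.$$

Suppose now that $D<\sqrt P/J^2$. We treat each pair $(j,k)$ in $r_P$ separately. Since $w_P(dn)=1_{(d,q)=1}w_P(n)$ for $d\le J$, we may assume $(j,k)=1$.

*Change of basis.* Choose $\sigma\in\mathrm{SL}_2(\mathbb Z)$ with first row $(j,k)$. Put $(c,c')=\sigma\mathbf c$ and $(x,x')=\sigma\mathbf x$, so that $cx'-c'x=q$. The weight $w_P(c)$ forces $(c,q)=1$. Hence $\mathbf c$ is automatically primitive, and $\bar\chi(a)=\chi(c)\bar\chi(x)$. Moreover, the determinant equation amounts to
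$$(x,c)=1,\qquad c'\equiv-q\bar x\pmod c.$$

We have $c\mathbf x-x\mathbf c=q(-k,j)$. Substituting $u=v-Nx/(qc)$ turns the integral in (4.4) into
$$\int\kappa\Big(v-\frac{Nx}{qc}\Big)\,\Phi\Big(\frac{\mathbf c}{\sqrt N},\ \frac{v\mathbf c}{\sqrt N}+\frac{\sqrt N}c(-k,j)\Big)\,dv.\tag{4.5}$$
The first factor does not involve $c'$, and the second does not involve $x$. On the support, $(j+k)\sqrt N\le c\le2JB\sqrt N$, and consequently $|v|\le2B$.

*Separation of variables.* Restrict $c$ to a dyadic interval $[C,2C]$. By Lemma 4.1, we may restrict to $|x|\le X=Q^{1+\varepsilon}C/N$. Expand $\kappa_0$ in a Fourier series in $x$. Then $z$ becomes a sum, over $|h|\le Q^\varepsilon$, of products $\alpha_h(x)G_{c,h}(c')$, where
$$\alpha_h(x)=\bar\chi(x)|x|^{i\vartheta}e(hx/4X)\qquad(0<|x|\le X).$$
Note that $\alpha_h$ is independent of $c$.

A unit step in $c'$ moves $\mathbf c$ by $(-k,j)$. So $G_{c,h}$ is a flat function of $Jc'/\sqrt N$, supported on an interval of $c'$ of length at most $B\sqrt N$. Its Fourier transform is negligible beyond $Q^\varepsilon J/\sqrt N$, and costs $O(Q^\varepsilon J)$ to evaluate at a point.

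*Poisson summation.* For fixed $c$, the conditions $\mathbf c\in\Lambda$ and $\mathbf c\equiv(1,0)\bmod M$ have period $DM$ in $c'$. Expand their indicator function in characters $e(\beta c')$. For each $\beta$,
$$\sum_{c'\equiv-q\bar x\ (c)}G_{c,h}(c')e(\beta c')=\frac1c\sum_m\hat G_{c,h}\Big(\frac mc-\beta\Big)e\Big(-\frac{mq\bar x}c\Big).$$
Only $O(Q^\varepsilon J^2)$ values of $m$ matter. For each $c$ we are thus left with $O(Q^\varepsilon DJ^2)$ sums
$$\sum_{(x,c)=1}\alpha_h(x)\,e(-mq\bar x/c).\tag{4.6}$$

*Use of the factor.* Apply Lemma 2.1 to each $\alpha_h$. Take $\mathcal K$ to consist of the constant function $1$ and the functions $1_{\ell\nmid x}\,e(b\bar x/\ell)$, for $\ell\in\mathcal P$ and $b$ modulo $\ell$. The precomputation costs $O(Q^\varepsilon P^2X)=O(Q^{3/4})$, which is acceptable.

Since $w_P(c)\ne0$, we have $c=\ell n$ for some $\ell\in\mathcal P$. If $\ell\nmid n$, the Chinese remainder theorem writes the kernel of (4.6) as a member of $\mathcal K$ times a function of period $n$. Then (4.6) costs $O(Q^\varepsilon C/P)$. There are only $O(C/P)$ values of $c$ divisible by some $\ell^2$, and for these we use the constant function, at cost $O(Q^\varepsilon C)$.

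The evaluations of $\hat G_{c,h}$ cost less, because $C/P\ge J$. Summing over $c$ and $(j,k)$, the total is
$$\ll Q^\varepsilon\cdot J^2\cdot DJ^2\cdot\frac{J^2N}P\ll Q^{1+\varepsilon}J^4P^{-1/2}.\qquad∎$$

## 5. Additive twists: computations on $\mathrm{GL}_3$

Let $A(m,n)$ be the Fourier coefficients of $\pi$. We use the Voronoi formula of Miller and Schmid [MS]: for $\psi\in C_c^\infty(0,\infty)$ and $(d,c)=1$,
$$\sum_{n}A(1,n)e\Big(\frac{dn}c\Big)\psi(n)=c\sum_\pm\sum_{m\mid c}\sum_{n\ge1}\frac{A(n,m)}{mn}S\Big(\bar d,\pm n;\frac cm\Big)\Psi_\pm\Big(\frac{m^2n}{c^3}\Big).\tag{5.1}$$
Here $S$ is the Kloosterman sum and
$$\Psi_\pm(y)=\frac1{2\pi i}\int_{(\sigma)}y^{-s}\gamma_\pm(s)\tilde\psi(-s)\,ds.$$
The $\gamma_\pm$ are explicit combinations of gamma quotients. They are holomorphic for $\sigma>-1/2$, where they are $O_\sigma((1+|s|)^{3\sigma+3/2})$.

Let $V$ be supported in $[1,2]$, with bounded derivatives. For $q\le N\le q^{3/2+\varepsilon}$ put
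$$F(\alpha)=\sum_nA(1,n)V(n/N)e(n\alpha).$$

**Proposition 5.1.**

1. *Any single value $F(\alpha)$ can be computed in $O(q^\varepsilon\sqrt N)$ operations.*
2. *Let $\sqrt N\le C\le q$ and $2\le P\le C$. After a precomputation of $O(q^\varepsilon P^2C^3/N)$ operations, the following holds. Suppose $\alpha=d/c+O(q^\varepsilon/N)$, where $(d,c)=1$, $c\le C$, and $c$ is exactly divisible by a given prime $\ell\in[P,2P]$. Then $F(\alpha)$ can be computed in $O(q^\varepsilon C/P)$ operations.*

*Proof.* Write $\alpha=d/c+\beta$ and $K=1+|\beta|N$, and apply (5.1) with $\psi(n)=V(n/N)e(\beta n)$. Integration by parts gives
$$\tilde\psi(-s)\ll N^{-\sigma}(1+|s|/K)^{-A}.$$
Taking $\sigma$ large, we may truncate to $m^2n\le q^\varepsilon(cK)^3/N$.

Now take $\sigma=0$ and use the trapezoidal rule with step $q^{-\varepsilon}$. The error is negligible for $|\log y|\ll\log q$, since the integrand is holomorphic in a strip. This writes $\Psi_\pm(y)$ as a combination of $O(q^\varepsilon K)$ functions $y^{-i\nu}$, with $\nu$ on a grid independent of $\beta$. The coefficients are found by FFT in $O(q^\varepsilon K)$ operations.

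For (1), choose $c\le\sqrt N$ with $|\beta|\le1/(c\sqrt N)$, by Dirichlet's theorem. Then $cK\ll\sqrt N$, so (5.1) has $O(q^\varepsilon\sqrt N)$ terms. Tabulate the Kloosterman sums by FFT. Evaluate $\Psi_\pm$, which is now a trigonometric polynomial in $\log y$, by the interpolation in the proof of Lemma 2.1.

For (2), we have $K\ll q^\varepsilon$, and we may truncate at $m^2n\le X=q^\varepsilon C^3/N$ for all $c$ at once. For each $m$ and $\nu$, apply Lemma 2.1 to the sequence $A(n,m)n^{-1-i\nu}$, $n\le X/m^2$. Take $\mathcal K$ to consist of $1$ and the functions $S(b,n;\ell)$, for all primes $\ell\in[P,2P]$ and all $b$ modulo $\ell$. This is the stated precomputation.

If $\ell\nmid m$, twisted multiplicativity writes $S(\bar d,\pm n;c/m)$ as a member of $\mathcal K$ times a Kloosterman sum of modulus $c/(m\ell)$. If $\ell\mid m$, its own modulus is at most $C/P$. In both cases the periodic factor is tabulated by FFT, and the sum over $n$ costs $O(q^\varepsilon C/P)$. ∎

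## 6. Proof of the theorems

### 6.1. Twists on $\mathrm{GL}_2$

Since $(q,M)=1$, the twist has conductor $Mq^2$. Its root number is $\tau(\chi)^2/q$ times an explicit factor, so Lemma 2.2 supplies it. The approximate functional equation [IK, Theorem 5.3 and Proposition 5.4] and a smooth partition of unity reduce Theorem 1.1 to $O(\log Q)$ sums (4.1), with $N\le Q^{1+\varepsilon}$, for $(f,\chi,t)$ and $(\bar f,\bar\chi,-t)$. Those with $N<Q/J$ are summed directly.

For the others, put $r_1=r_{J^{34}}$ and $r_2=r_{J^{10}}$, and write
$$\sum z=\sum z\,r_2+\sum z\,r_1(1-r_2)+\sum z\,(1-r_1)(1-r_2).\tag{6.1}$$

*The first two sums.* By Proposition 4.3 with $\Lambda=\mathbb Z^2$, the first sum costs $O(Q^{1+\varepsilon}/J)$. For the second, (∗) expresses $1-r_2$ through $O(Q^\varepsilon J^{12})$ lattices. By Proposition 4.3 with $P=J^{34}$, each lattice costs $O(Q^{1+\varepsilon}J^{-13})$. The total is again $O(Q^{1+\varepsilon}/J)$.

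*The third sum.* Write $y=z(1-r_1)(1-r_2)$. Since $\sqrt N\ge J^{140}$, Lemma 3.1 applies to both amplifiers with $X=B\sqrt N$. By (∗∗) and Cauchy–Schwarz,
$$\sum|y|^2\ll Q^{-1+\varepsilon}\cdot\frac QN\cdot NJ^{-4}=Q^\varepsilon J^{-4}.$$

By (∗∗), the terms are indexed by an explicit set of size $I\ll Q^{1+\varepsilon}$, where we put $y=0$ if (4.3) fails. Draw $R=\lceil Q/J^3\rceil$ indices independently and uniformly, and form $I/R$ times the sum of the sampled terms. This estimator has expectation $\sum y$ and variance at most
$$\frac IR\sum|y|^2\ll Q^\varepsilon/J.$$
Each sample costs $O(Q^\varepsilon J^2)$, so the estimator costs $O(Q^{1+\varepsilon}/J)$.

By Chebyshev's inequality, its error is $O(Q^\varepsilon J^{-1/2})$ with probability at least $3/4$. Repeat $O(\log Q)$ times and take medians of the real and imaginary parts. This reduces the failure probability below any prescribed power of $Q^{-1}$. As $J\asymp Q^{1/300}$, Theorem 1.1 follows. ∎

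### 6.2. Twists on $\mathrm{GL}_3$

Recall that $\eta=1/288$. The approximate functional equation reduces Theorem 1.2 to the Gauss sums, which give the root numbers, and to $O(\log q)$ sums
$$\sum_nA(1,n)\chi(n)V(n/N)=\frac1{\tau(\bar\chi)}\sum_{a\bmod q}\bar\chi(a)F(a/q),$$
for $\pi$ and its dual. Here $N\le q^{3/2+\varepsilon}$, and $V$ depends on $\chi$ only through its parity.

An FFT on $(\mathbb Z/q\mathbb Z)^\times$ handles all $\chi$ at once, both here and for the Gauss sums. When $N<q^{3/2-\eta/2}$ we collect the terms on the left by residue class directly. So it suffices to compute every $F(a/q)$ when $N\ge q^{3/2-\eta/2}$.

We proceed in stages. Stage $0$ uses $L_0=q^\eta$ and $P_0=q^{1/4+\eta}$. Stage $j\ge1$ uses
$$L_j=2^jL_0,\qquad P_j=\min\big(q^{1/4-\varepsilon},\ q^{3/8-\eta}L_j^{-3/4}\big).$$
The last stage is the first with $L_j\ge q^{1/4+\eta}$. All these pairs are of kind (a) or (b) in §3.2. At each stage we treat those remaining $a$ that are good for the current pair $(L,P)$.

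Put $C=4q^{3/4}\sqrt L<q$. To test $a$, run through the primes $x$ of §3.2, and look up $x\bar a$ modulo $q$ in a table of factorizations up to $C$. This takes $O(q^{1/4+\varepsilon}\sqrt L)=O(C/P)$ operations.

If $a$ is good, (3.1) gives
$$\frac aq=\frac d{\ell m}+\frac x{q\ell m}=\frac d{\ell m}+O(q^{-3/2}).$$
The common factor $(d,\ell m)$ divides the prime $x$, and $x\ne\ell$. So the reduced denominator is still exactly divisible by $\ell$, and Proposition 5.1(2) applies.

The costs are as follows.

- Each precomputation costs $\ll P^2L^{3/2}q^{3/4+\eta/2+\varepsilon}\ll q^{3/2-\eta}$.
- Stage $0$ treats at most $q$ residues, at total cost $\ll q^{1+\varepsilon}C/P_0\ll q^{3/2-\eta/2+\varepsilon}$.
- By Lemma 3.2 for the previous stage, stage $j\ge1$ receives $O(q^{1+\varepsilon}/L_j)$ residues. It costs
$$\ll\frac{q^{7/4+\varepsilon}}{\sqrt{L_j}\,P_j}\ll q^{3/2+\varepsilon}L_j^{-1/2}+q^{11/8+\eta+\varepsilon}L_j^{1/4}\ll q^{3/2-\eta/2+\varepsilon}.$$
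- After the last stage, $O(q^{3/4-\eta+\varepsilon})$ residues remain. Proposition 5.1(1) treats them at total cost $\ll q^{3/2-\eta+\varepsilon}$.

There are $O(\log q)$ stages, and $\eta/2=1/576$. This proves Theorem 1.2. ∎
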